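\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\inv}{inv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short computation of the dimensions of affine Deligne-Lusztig varieties for $SL_2$, $SL_3$ and $Sp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $G=SL_2$, $SL_3$, $Sp_4$, Reuman determined which affine Deligne-Lusztig varieties $X_w^I(\sigma)$ are non-empty and computed their dimensions. We give a short proof. We write down a closed formula, valid for every $w$, in terms of the isometry by which $w$ acts on the apartment, and we check that it obeys the Deligne-Lusztig recursion. Reuman's formulas for the shrunken Weyl chambers and for the $X_\mu^K(\sigma)$ follow in a few lines.
\end{abstract}

\section{Introduction}\label{Intro}

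Let $G$ be $SL_2$, $SL_3$ or $Sp_4$ over $F=\mathbb F_q((t))$. Put $L=\bar{\mathbb F}_q((t))$, and write $\sigma$ for the Frobenius of $L/F$ and $\mathcal B$ for the building of $G(L)$. Fix the apartment $A$ of an $F$-split maximal torus, an open alcove $C\subset A$, and a special vertex of $C$, which will serve as the origin of $A$. The stabilizers in $G(L)$ of the alcove and the vertex are $I$ and $K$. The Frobenius acts on $\mathcal B$ as a type-preserving isometry fixing $A$ pointwise.

Roots are linear functions on $A$, and the walls are the sets $\{\beta=n\}$ with $\beta$ a root and $n\in\mathbb Z$. The positive roots take values in $(0,1)$ on $C$. The affine Weyl group $\tilde W$ is generated by the {\em simple reflections}, those in the walls of $C$. We write $\ell$ for its length function, $W$ for the stabilizer of the origin, and $\bar w\in W$ for the linear part of $w\in\tilde W$.

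We identify $G(L)/I$ with the set of alcoves of $\mathcal B$. The relative position $\inv(gI,hI)$ is the element $w$ with $g^{-1}h\in IwI$. The varieties to be studied are
$$X_w=X_w^I(\sigma)=\{D\in G(L)/I:\inv(D,\sigma D)=w\}.$$
Dimension means the supremum of the dimensions of the subvarieties of finite type, and $\dim\emptyset=-\infty$. In answer to a question of Rapoport, Reuman \cite{Re} computed $\dim X_w$ for all $w$ by folding galleries. He recorded the outcome in two diagrams, and gave a formula for part of it.

To state the whole answer as a formula we use the alcove coordinates of Shi \cite{Shi},
$$k_\beta(w)=\lfloor\beta(y)\rfloor-\lfloor\beta(x)\rfloor\qquad(x\in C,\ y\in wC).$$
Thus $k_{-\beta}=-k_\beta$ and $\ell(w)=\sum_{\beta>0}|k_\beta(w)|$. We call $w$ {\em shrunken} if none of its coordinates is zero.

In rank two, an element of odd length is a reflection or a glide reflection of the plane $A$. For such a $w$, call a root $\beta$ {\em oblique} if $\bar w\beta\neq\pm\beta$. There are four oblique roots, of the form $\pm\beta,\pm\bar w\beta$, so the integer
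$$m(w)=k_\beta(w)\,k_{\bar w\beta}(w)\qquad(\beta\text{ oblique})$$
does not depend on $\beta$. It is zero when $\ell(w)=1$. A non-trivial element of even length is a translation or a rotation. Rotations through $180^\circ$, or {\em half-turns}, occur only for $Sp_4$.

\begin{thm}\label{main}
For every $w\in\tilde W$ we have $\dim X_w=\frac12\bigl(\ell(w)+f(w)\bigr)$, where $f$ is given by the following table. In particular, $X_w$ is empty exactly when $f(w)=-\infty$.
\begin{center}
\begin{tabular}{l|l|c}
$G$ & $w$ & $f(w)$\\ \hline
all three & the identity & $0$\\
 & any other translation & $-\infty$\\ \hline
$SL_2$ & a reflection & $1$\\ \hline
$SL_3$, $Sp_4$ & of length one & $1$\\
 & of odd length $\geq3$, with $m(w)<0$ & $3$\\
 & of odd length $\geq3$, with $m(w)\geq0$ & $-\infty$\\
 & a shrunken half-turn & $4$\\
 & any other rotation & $2$
\end{tabular}
\end{center}
\end{thm}

Section~\ref{GM} reduces the theorem to three properties of $f$, and settles $SL_2$. Section~\ref{SL3} checks these properties for $SL_3$. The same check works for $Sp_4$ except at half-turns, which are treated in Section~\ref{Sp4}. In Sections~\ref{dimK} and~\ref{formula} we deduce the two formulas of \cite{Re}: the equality $\dim X^K_\mu(\sigma)=\langle\mu,\rho\rangle$, conjectured by Rapoport \cite{Ra}, and the formula for shrunken $w$. We take as known only the basic theory of buildings and flag varieties, and the dimension of classical Deligne-Lusztig varieties. Section~\ref{Related} compares the argument with earlier ones.

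\section{General Methodology}\label{GM}

Put $e(w)=2\dim X_w-\ell(w)$. We must show that $e=f$.

Let $s$ be a simple reflection. We call $w\to sws$ a {\em step} if $sw<w$ or $ws<w$. A step is either {\em level}, meaning that $\ell(sws)=\ell(w)$, or a {\em drop}, meaning that $\ell(sws)=\ell(w)-2$.

Let $M(w)$ be all of $A$ if $w$ is a translation, the center if $w$ is a rotation, and the axis if $w$ is a reflection or glide reflection. (For $SL_2$ the axis is a point.) On $M(w)$, the element $w$ acts as translation by a vector $\nu$ fixed by $\bar w$. We call $w$ {\em terminal} if $M(w)$ meets $\bar C$.

We claim that $e$ is the only function $\phi:\tilde W\to\mathbb Z\cup\{\pm\infty\}$ with the following properties.
\begin{itemize}
\item[(i)] For a level step, $\phi(w)=\phi(sws)$.
\item[(ii)] For a drop, $\phi(w)=\max\{\phi(sws),\,\phi(ws)+1\}$.
\item[(iii)] For terminal $w$, we have $\phi(w)=\ell(w)$ if $\nu=0$, and $\phi(w)=-\infty$ if $\nu\neq0$.
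\end{itemize}

The first two are the reduction method of Deligne and Lusztig \cite[proof of Theorem 1.6]{DL}, in the affine form of G\"ortz and He \cite{GH}. We recall the argument.

\begin{lem}\label{DL}
The function $e$ satisfies {\rm(i)} and {\rm(ii)}.
\end{lem}

\begin{proof}
We may assume $sw<w$, after exchanging $w$ and $sws$ in the level case if necessary. For $D\in X_w$ there is a unique alcove $D'$ with $\inv(D,D')=s$ and $\inv(D',\sigma D)=sw$. The map $D\mapsto D'$ is a morphism from $X_w$ to $G(L)/I$, with image in $X_{sw}\cup X_{sws}$. It moves each alcove to an adjacent one, so bounded sets correspond to bounded sets and we may compute dimensions from its fibers.

Let $D'\in X_{sw}\cup X_{sws}$. Under $E=\sigma D$, the fiber over $D'$ corresponds bijectively to the set of alcoves $E\neq\sigma D'$ that contain the codimension-one face of type $s$ of $\sigma D'$ and satisfy $\inv(D',E)=sw$. The alcoves containing that face form a $\mathbb P^1$. Relative to $D'$, exactly one of them is in the shorter of the two positions $sw$, $sws$, and the others are in the longer one.

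For a level step, $sw$ is the shorter. The fibers are then single points over $X_{sws}$ and empty over $X_{sw}$, so $\dim X_w=\dim X_{sws}$. For a drop, $sw$ is the longer. The fibers are then $\mathbb P^1$ minus one point over $X_{sws}$ and $\mathbb P^1$ minus two points over $X_{sw}$, so
$$\dim X_w=1+\max\{\dim X_{sws},\dim X_{sw}\}.$$
In this case $sw\to ws$ is a level step, so $\dim X_{sw}=\dim X_{ws}$, and (ii) follows.
\end{proof}

\begin{lem}\label{terminal}
The function $e$ satisfies {\rm(iii)}.
\end{lem}

\begin{proof}
Let $p\in M(w)\cap\bar C$, so that $w^{\pm1}p=p\pm\nu$.

Suppose $\nu=0$. Then $w$ lies in the finite group generated by the simple reflections fixing $p$. Each $D\in X_w$ shares with $\sigma D$ its face of the same type as the open face of $C$ containing $p$, and this face of $D$ is therefore $\sigma$-stable. There are $\sigma$-stable faces of this type, and only finitely many in any bounded region. The alcoves containing one of them form the flag variety of a reductive group over $\mathbb F_q$. Those that belong to $X_w$ form the classical Deligne-Lusztig variety of $w$, which is non-empty of dimension $\ell(w)$ \cite[\S1]{DL}. Hence $e(w)=\ell(w)$.

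It remains to show that the existence of an alcove $D\in X_w$ forces $\nu=0$. Let $r:\mathcal B\to A$ be the type-preserving map sending each alcove $E$ to $\inv(D,E)C$. This is a retraction centered at $D$, followed by an isometry of apartments. So it does not increase distances, and it preserves distances from points of $\bar D$ \cite[Theorem 11.16]{AB}. Let $z\in\bar D$ be the point with $r(z)=p$. Then $r(\sigma^{\pm1}z)=w^{\pm1}p=p\pm\nu$. Choose a $\sigma$-fixed point $o\in\mathcal B$ and put $y=r(o)-p$. We get
$$|y\mp\nu|\leq d(o,\sigma^{\pm1}z)=d(o,z)=|y|.$$
Squaring these two inequalities and adding them gives $\nu=0$.
\end{proof}

Uniqueness rests on the next lemma, which is a low-rank case of a result of He and Nie \cite[\S2]{HN}. Their proof follows a gradient flow. In our case a line segment is enough.

\begin{lem}\label{walk}
From any $w$, a finite sequence of steps leads to a terminal element.
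\end{lem}

\begin{proof}
Translations are terminal, so assume $w$ is not one. Choose $x\in\bar C$, and let $p$ be its orthogonal projection to $M(w)$. We use induction on the number $n$ of walls that have $C$ and $p$ strictly on opposite sides. If $n=0$, then $p\in\bar C$ and $w$ is terminal.

Otherwise, slide $x$ toward $p$ as far as possible within $\bar C$. This does not change $p$. Now $x$ lies on a wall $H$ of $C$, and $p$ is strictly beyond $H$. The midpoint of $wx$ and $w^{-1}x$ is $x+c(p-x)$, where $c=1-\cos\theta$ for a rotation through $\theta$, and $c=2$ for a reflection or glide reflection. As $c>0$, one of $wx$, $w^{-1}x$ is strictly beyond $H$. So $H$ separates $C$ from $wC$ or from $w^{-1}C$. If $s$ is the reflection in $H$, this says that $w\to sws$ is a step. Replacing $(w,x,p)$ by $(sws,x,sp)$ lowers $n$ by one.
\end{proof}

Suppose now that $\phi$ satisfies (i)--(iii). We show that $\phi(w)=e(w)$ by induction on $\ell(w)$. Follow the sequence of Lemma~\ref{walk} for as long as its steps are level. This changes none of $\phi$, $e$, $\ell$. We arrive either at a terminal element, where (iii) applies, or at a drop, where (ii) and the induction hypothesis apply. This proves the claim. {\em It therefore suffices to check {\rm(i)--(iii)} for $f$.}

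For this we need the effect of a step on the coordinates. Given $s$, let $\alpha$ be the root with $k_\alpha(s)=1$, so that $\bar s=s_\alpha$. For a root $\gamma$, let $\delta_\gamma$ be the function on roots that is $\pm1$ at $\pm\gamma$ and zero elsewhere. One passes from $C$ to $sC$ by crossing one wall in the direction of increasing $\alpha$, and from $wC$ to $wsC$ by crossing one wall in the direction of increasing $\bar w\alpha$. Also, $s$ carries the pair $(C,swsC)$ to $(sC,wsC)$. Writing $k_\beta=k_\beta(w)$ and $k'_\beta=k_{s_\alpha\beta}(sws)$, we obtain
\begin{equation}\label{coords}
k(ws)=k+\delta_{\bar w\alpha},\qquad k'=k-\delta_\alpha+\delta_{\bar w\alpha}.
\end{equation}
In a drop both $sw$ and $ws$ are shorter than $w$, which means that
\begin{equation}\label{drop}
k_\alpha>0>k_{\bar w\alpha}.
\end{equation}

If $w$ is a translation, then (i) and (iii) are immediate from the table, and (\ref{drop}) rules out drops. If $G=SL_2$ and $w$ is a reflection, then $f(w)=f(sws)=1$. In a drop $ws$ is a non-trivial translation, so $f(ws)=-\infty$, and a terminal reflection is simple. This proves Theorem~\ref{main} for $SL_2$.

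\section{$SL_3$}\label{SL3}

Everything in this section applies to both $SL_3$ and $Sp_4$. We will use that any two simple reflections generate a dihedral group of order at most $8$, and that a terminal element with $\nu=0$ lies in such a group.

\medskip
{\em Elements of odd length.} For $\beta$ oblique we have $m(sws)=k'_\beta k'_{\bar w\beta}$. So by (\ref{coords}), $m(sws)=m(w)$ unless $\alpha$ is oblique.

For (i) we may thus assume $\alpha$ oblique. Put $a=k_\alpha$ and $b=k_{\bar w\alpha}$, so that $m(w)=ab$ and $m(sws)=(a-1)(b+1)$. The step is level, so $|a|+|b|=|a-1|+|b+1|$. Hence either $a\geq1$ and $b\geq0$, or $a\leq0$ and $b\leq-1$. In both cases $m(w)$ and $m(sws)$ are non-negative, and $f(w)=f(sws)$.

For (ii), the inequalities (\ref{drop}) exclude $\bar w\alpha=\alpha$, which leaves two cases.
\begin{itemize}
\item Suppose $\alpha$ is oblique. Then $m(w)<0$ by (\ref{drop}), so $f(w)=3$. Since $\bar ws_\alpha\neq\pm1$, the element $ws$ is a rotation but not a half-turn, so $f(ws)=2$. As $f(sws)\leq3$, (ii) holds.
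\item Suppose $\bar w\alpha=-\alpha$. Then $ws$ is a non-trivial translation, so $f(ws)=-\infty$. The element $sws$ is not simple, for otherwise $ws=s\cdot sws$ would have finite order. Since $m(sws)=m(w)$, we get $f(sws)=f(w)$, and (ii) holds.
\end{itemize}

For (iii), suppose first that $\nu=0$. Then $w$ is simple, or $w=ss's$ has length $3$, with $s,s'$ simple. In the latter case $w\to s'$ is a drop and $ws$ is not a translation. So we are in the first case above, and $f(w)=3$.

Now suppose that $\nu\neq0$, and let $p\in M(w)\cap\bar C$. An oblique root does not vanish on the line fixed by $\bar w$, so we can choose an oblique $\beta$ with $\beta(\nu)=(\bar w\beta)(\nu)>0$. Since $p\in\bar C$ and $p+\nu\in w\bar C$, both $k_\beta$ and $k_{\bar w\beta}$ are non-negative. Thus $m(w)\geq0$. As $w$ has infinite order it is not simple, so $f(w)=-\infty$.

\medskip
{\em Rotations other than half-turns.} Here $f(w)=f(sws)=2$, which gives (i). A terminal $w$ of this kind has length $2$, which gives (iii). For (ii) we need $f(ws)\leq1$, that is, $m(ws)\geq0$.

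Choose $x\in C$ and $y\in wC$ so that no root vanishes on $y-x$, and let $\Psi$ be the positive system $\{\beta:\beta(y-x)>0\}$. Then $k_\beta\geq0$ for all $\beta\in\Psi$. By (\ref{coords}) and (\ref{drop}), passing from $w$ to $ws$ only moves one pair of coordinates one unit toward zero, so $k_\beta(ws)\geq0$ for all $\beta\in\Psi$ as well.

With respect to any positive system, a rotation in $W$ other than $\pm1$ has length $2$. By (\ref{drop}) we have $\alpha\in\Psi$ and $\bar w\alpha\notin\Psi$, so $\bar ws_\alpha$ is shorter than $\bar w$ with respect to $\Psi$. It is therefore the reflection in a simple root of $\Psi$, and it permutes the other roots of $\Psi$. If $\beta\in\Psi$ is oblique for $ws$, it follows that $\bar ws_\alpha\beta\in\Psi$. Hence $m(ws)\geq0$.

\medskip
This proves Theorem~\ref{main} for $SL_3$.

\section{$Sp_4$}\label{Sp4}

Only the case of a half-turn $w$ is left. Now $\bar w\alpha=-\alpha$, so by (\ref{coords}) both $k'$ and $k(ws)$ agree with $k$ away from $\pm\alpha$.

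In a level step we must then have $|k'_\alpha|=|k_\alpha|$. So $w$ and $sws$ are both shrunken or both not, which gives (i).

A terminal half-turn has length $2$ or $4$. If the length is $2$, then $w$ is not shrunken, as there are four positive roots. If it is $4$, then $w$ is the longest element in the stabilizer of a special vertex. All four walls through that vertex separate $C$ from $wC$, so $w$ is shrunken. This gives (iii).

Since $f(sws)\in\{2,4\}$ and $f(ws)\in\{-\infty,1,3\}$, property (ii) says that in a drop
\begin{equation}\label{half}
w\text{ is shrunken}\iff sws\text{ is shrunken or }m(ws)<0.
\end{equation}
Take coordinates on $A$ in which the positive roots are $2x_1$, $2x_2$ (long) and $x_1\pm x_2$ (short), and $C=\{0<x_2<x_1<\frac12\}$. Then $wx=(a,b)-x$ with $a,b\in\mathbb Z$, and
$$k_{2x_1}=2a-1,\qquad k_{2x_2}=2b-1,\qquad k_{x_1\pm x_2}=a\pm b-1.$$
The long coordinates are odd, so a half-turn is shrunken exactly when its short coordinates are non-zero.

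Suppose $\alpha$ is long. The short coordinates are unaffected, so $sws$ is shrunken exactly when $w$ is. The roots oblique for $ws$ are the short ones, so $m(ws)=0$ if $w$ is not shrunken. This proves (\ref{half}).

Suppose $\alpha$ is short. Then $s$ exchanges $x_1$ and $x_2$, and $\alpha=x_2-x_1$. As $k_\alpha\neq0$, the element $w$ is shrunken exactly when $a+b\neq1$. The element $sws$ is $x\mapsto(b,a)-x$, so it is shrunken exactly when $a+b\neq1$ and $b\neq a+1$. The linear part of $ws$ sends $2x_1$ to $-2x_2$, so
$$m(ws)=(2a-1)(1-2b).$$
If $a+b=1$, this is a square, and both sides of (\ref{half}) are false. If $a+b\neq1$, then either $sws$ is shrunken, or $b=a+1$ with $a\neq0$, in which case $m(ws)=1-4a^2<0$. So both sides are true. This completes the proof of Theorem~\ref{main}. \qed

\section{Application to $\dim X_\mu^K(\sigma)$}\label{dimK}

For a dominant cocharacter $\mu$, put
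$$X_\mu^K(\sigma)=\{gK:g^{-1}\sigma(g)\in K\mu(t)K\}.$$
We identify cocharacters with vectors of $A$ so that $\mu(t)$ acts as translation by $\mu$. Let $N$ be the number of positive roots, $\rho$ half their sum, and $w_0$ the longest element of $W$. The map $G(L)/I\to G(L)/K$ has fibers of dimension $N$, and the preimage of $X_\mu^K(\sigma)$ is the union of the finitely many $X_w$ with $w(0)\in W\mu$.

For such a $w$ and for $\beta>0$, the coordinate $k_\beta(w)$ is $\beta(w(0))$ or $\beta(w(0))-1$. Therefore $\ell(w)\leq2\langle\mu,\rho\rangle+N$. The table shows that $f(w)\leq N$.

Both bounds are attained by $w:x\mapsto w_0(x+\mu)$. Indeed, $k_\beta(w)=\beta(w_0\mu)-1<0$ for all $\beta>0$, which gives the length. For $SL_2$ this $w$ is a reflection, and for $Sp_4$ it is a shrunken half-turn. For $SL_3$, the element $w_0$ sends each simple root to the negative of the other, so $m(w)<0$. The preimage thus has dimension $\langle\mu,\rho\rangle+N$. Hence $X_\mu^K(\sigma)$ is non-empty and
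$$\dim X_\mu^K(\sigma)=\langle\mu,\rho\rangle.$$

\section{The formula in the shrunken Weyl chambers}\label{formula}

Let $w$ be shrunken. Let $u\in W$ be such that $wC$ and $uC$ lie in the same Weyl chamber, and put $\eta(w)=u^{-1}\bar wu$. The sign of $k_\beta(w)$ is the sign of $\beta$ on that chamber, so
$$\ell(\eta(w))=\#\{\beta:k_\beta(w)>0>k_{\bar w\beta}(w)\}.$$
This length is $0$ for a translation, $1$ for a reflection in $SL_2$, $4$ for a half-turn, and $2$ for any other rotation. For $w$ of odd length in rank two, the pair of roots negated by $\bar w$ contributes $1$ to the count. The oblique roots contribute $2$ if $m(w)<0$, and $0$ otherwise.

In our three groups, an element of $W$ lies in no proper standard parabolic subgroup exactly when its length is at least the rank of $G$. A shrunken element is not the identity, and in rank two it is not simple. Comparing with the table, we obtain Reuman's statement: {\em for shrunken $w$, the variety $X_w$ is non-empty if and only if $\eta(w)$ lies in no proper standard parabolic subgroup of $W$, and then}
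$$\dim X_w=\frac{\ell(w)+\ell(\eta(w))}{2}.$$

Our definition of shrunken uses all roots, as in \cite{GHKR2}. The wording in the arXiv version of \cite{Re} mentions only the directions of the walls of $C$, and for $Sp_4$ it must be read as including the fourth direction $x_1+x_2$. For example, the half-turn with $(a,b)=(0,1)$ has zero coordinate in that direction only. It has length $4$ and $\dim X_w=3$, whereas the formula would give $4$.

\section{Related results}\label{Related}

Reuman's proof \cite{Re} cuts $X_w$ into pieces indexed by a vertex and a relative position. It treats each general shape of gallery separately, and then superimposes the folding results of all pieces. The other computations for all $w$ known to us are those of Yang \cite{Y1,Y2}, and they are the closest to ours. Yang also uses the Deligne-Lusztig recursion, through the class polynomials of the affine Hecke algebra and He's theorem relating their degrees to dimensions \cite{He}. He lists the conjugacy classes of $\tilde W$ and works through them, and his results include the varieties $X_w(b\sigma)$ with $b\neq1$, which we do not treat.

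The scheme of Section~\ref{GM}, reduction by steps to elements whose varieties are understood, is due to He and Nie \cite{He,HN}. What shortens the proof is the function $f$. Its behavior under a single step can be read from (\ref{coords}), so no sequence of reductions is ever carried out, and no class polynomial or list of conjugacy classes is needed.

The statement of Section~\ref{formula} is now known in every rank, by work of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR2}, G\"ortz and He \cite{GH}, and He \cite{He}. That proof obtains emptiness from a Hodge-Newton decomposition, and obtains the upper bound from the dimension formula for the affine Grassmannian \cite{GHKR1,V}. Neither is used here, and the results of Section~\ref{dimK} come out as a consequence. Our condition $m(w)\geq0$ is the rank two form of the $P$-alcove condition of \cite{GHKR2}; see \cite{GHN} for the general non-emptiness criterion.

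For elements with exactly one vanishing pair of coordinates, Lim \cite{Lim} has announced a dimension formula in rank two, with the proof left to later work. It has a correction term when $\eta(w)=w_0$, which for $Sp_4$ corresponds to the half-turns that are not shrunken.

\end{document}
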